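\documentclass[twocolumn,prb,amsmath,amssymb,floatfix,10pt,aps,eqsecnum]{revtex4-1}

\usepackage{bm}

\newcommand{\bd}{\bm}
\newcommand{\Ot}{\tilde{\mathcal{O}}}
\newcommand{\Li}{\text{Li}_2}

\begin{document}

\title{Thermodynamics near the two-dimensional dilute Bose gas quantum critical point beyond the classical-field limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We calculate the pressure of the two-dimensional dilute Bose gas through second order in the dimensionless interaction $g$. The result is uniform in the ratio of chemical potential $\mu$ to temperature $T$: it covers the quantum disordered regime, the quantum critical regime, and both sides of the Berezinskii-Kosterlitz-Thouless (BKT) transition. Close to $\mu=0$, where perturbation theory fails, it is more accurate by one power of $g$ than classical-field theory, which in turn contains the known Lambert-function solution as its Hartree-Fock approximation. We obtain it by matching the quantum gas to the classical $|\phi|^4$ model at next-to-leading order, which requires the one-loop vertex, the two-loop self-energy, and the three-loop pressure. No non-perturbative input is needed beyond the published classical scaling functions. We give the first quantum corrections to the density, the compressibility, the entropy, the correlation length, and the position of the BKT transition. With $g=4/\ln[4e^{-\gamma}/(ma^2T)]$, where $m$ is the mass, $a$ the scattering length, and $\gamma$ Euler's constant, the transition occurs at $\mu_c/T\approx g(1+1.133\,g)\ln(4.2/g)-0.789\,g^2$ and at phase-space density $\tilde n_c\approx\ln(121/g)+0.05(2)\,g$.
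\end{abstract}

\maketitle

\section{Introduction}

A gas of repulsive bosons has a quantum critical point (QCP) at $\mu=T=0$, where the vacuum gives way to a superfluid.\cite{Fis89,Sac11} In two dimensions the interaction is marginal at this point. The thermodynamics then depends on $\mu/T$ and on a coupling $g\simeq mU/\pi$ which vanishes logarithmically for $T\to0$. Here $U$ is the effective contact interaction, and we set $\hbar=k_B=1$. A small $g$ does not make the problem perturbative, because the long-wavelength modes are highly occupied. At $\mu=0$ the loop expansion proceeds in powers of $1/\ln(1/g)$, and at the BKT transition it has no small parameter at all.

The early theories\cite{Pop72,Fis88,Sac94} treat $\ln(1/g)$ as large. Prokof'ev, Ruebenacker, and Svistunov\cite{Pro01,Pro02} removed this restriction by simulating the classical $|\phi|^4$ model, which describes the long-wavelength modes to leading order in $g$. They obtained the equation of state in the fluctuation region and located the transition at
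\begin{equation}
\tilde n_c=\ln\frac{C}{g},\qquad \frac{\mu_c}{T}=g\ln\frac{C_\mu}{g},
\label{eq:prs}
\end{equation}
where $\tilde n$ is the phase-space density, $\pi C=380\pm3$, and $\pi C_\mu=13.2\pm0.4$. Sachdev and Dunkel\cite{Sac06} used the same leading-order reduction for the quantum critical dynamics, and a mathematical derivation of the classical limit can be found in Ref.~[\onlinecite{Fro22}]. At fixed $\mu/T<0$, Ren\cite{Ren04} calculated the pressure to order $g^2$, but his expansion diverges for $\mu\to0$.

The region between these limits has mostly been studied with the functional renormalization group (FRG). Ran\c con and Dupuis\cite{Ran12} integrated truncated flow equations numerically. Rabahi, Balog, and Ran\c con\cite{Rab26} recently improved the truncation and found deviations from classical-field scaling as the coupling grows. These calculations reach strong coupling, but their truncation error is not controlled by $g$. Krieg \textit{et al.}\cite{Kri17} solved a different truncation analytically and expressed the state functions at finite $\mu/T$ through the Lambert function $W$. Their solution is of Hartree-Fock form and does not apply near the BKT transition.

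In this work we derive an equation of state which holds in all of these regimes and includes the complete first quantum correction to classical-field theory. Table~\ref{tab:errors} compares its accuracy with that of earlier expansions. Our method is dimensional reduction with perturbative matching.\cite{Bra95,Sac97} The closest precedent is the second-order calculation of the critical temperature in three dimensions by Arnold, Moore, and Tom\'a\v{s}ik,\cite{Arn01} whose strategy we follow. To our knowledge the corresponding matching has not been carried out in two dimensions.

\begin{table}[b]
\caption{Order of the error in $\tilde n$ for $g\to0$. Logarithms multiplying a power of $g$ are omitted, and a dash means that the method does not apply.}
\label{tab:errors}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & fixed $\mu/T<0$ & $\mu=0$ & BKT\\
\hline
Analytic FRG\cite{Kri17} & $g^2$ & $1/\ln^2 g$ & --\\
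Second order\cite{Ren04} & $g^3$ & -- & --\\
Classical field\cite{Pro02} & -- & $g$ & $g$\\
This work & $g^3$ & $g^2$ & $g^2$
\end{tabular}
\end{ruledtabular}
\end{table}

We proceed as follows. In Sec.~\ref{sec:action} we define the coupling and identify the terms of the effective classical action that matter at this order. In Sec.~\ref{sec:thermo} we fix their coefficients and obtain the state functions, the transition point, and the uniform equation of state. Section~\ref{sec:checks} tests the result against two known limits and discusses its range of validity. Section~\ref{sec:single} deals with static quasi-particle properties. The loop integrals are evaluated in appendices A and B.

\section{Effective action for dilute bosons}
\label{sec:action}

We consider bosons of mass $m$ with a short-range repulsion, and neglect corrections that vanish as a power of the range divided by $\lambda_{\rm th}=\sqrt{2\pi/(mT)}$. The interaction then enters only through the vacuum $T$-matrix at relative energy $E$,
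\begin{equation}
\frac{1}{\mathcal T(E)}=\frac{m}{4\pi}\ln\frac{E_a}{-E},\qquad E_a=\frac{4e^{-2\gamma}}{ma^2}.
\label{eq:tmatrix}
\end{equation}
Our variables are
\begin{equation}
g=\frac{4}{\ln(E_a/T)+\gamma},\qquad \alpha=-\frac{\mu}{T}.
\label{eq:g}
\end{equation}
This $g$ agrees with the coupling of Ref.~[\onlinecite{Kri17}] to leading order. The constant in its denominator matters at the next order. We calculate the reduced pressure $\tilde p=\lambda_{\rm th}^2p/T$, from which $\tilde n=\lambda_{\rm th}^2n=-\partial_\alpha\tilde p$ follows. The symbol $\Ot(y)$ stands for $\mathcal O(y)$ times a power of $|\ln y|$.

\subsection{Perturbation theory in imaginary time}

We use units $T=2m=1$ and normalize the field so that $|\phi|^2$ is the phase-space density. With $\int_{\bd x}=\int d^2x/(4\pi)$ the action is
\begin{equation}
\mathcal S=\int_0^1\! d\tau\!\int_{\bd x}\Big[\bar\phi(\partial_\tau-\nabla^2+\alpha)\phi+\frac{g_0}{4}|\phi|^4\Big].
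\label{eq:action}
\end{equation}
For $\alpha>0$ the free propagator is
\begin{equation}
G(\bd x,\tau)=\sum_{s\in\tau+\mathbb Z,\ s>0}\frac{1}{s}\,e^{-\alpha s-\bd x^2/(4s)},
\label{eq:G}
\end{equation}
and a tadpole has the value
\begin{equation}
\ell(\alpha)=-\ln(1-e^{-\alpha})=L+\frac{\alpha}{2}+\mathcal O(\alpha^2),
\end{equation}
where $L=\ln(1/\alpha)$.

We regularize by excluding time separations below $\tau_0$ between vertices. In vacuum $\int_{\bd x}G^2=1/(2\tau)$, so the ladder sum is
\begin{equation}
\frac{\pi}{m\mathcal T(E)}=\frac1{g_0}+\frac14\int_{\tau_0}^\infty\frac{d\tau}{\tau}e^{E\tau}.
\end{equation}
The integral equals $-\ln(-E\tau_0)-\gamma$ for small $\tau_0$. Comparison with Eq.~(\ref{eq:tmatrix}) gives $4/g_0=4/g+\ln\tau_0$. To second order, renormalization therefore amounts to replacing $g_0$ by $g$ and dropping $\ln\tau_0$.

\subsection{Truncated classical action}
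\label{sec:counting}

Let $\alpha=\Ot(g)$, which includes both $\mu=0$ and the transition. Static modes with $k^2=\Ot(g)$ are strongly coupled, and we call them soft. All other modes are hard, in the sense that they have a nonzero Matsubara frequency or a momentum of order one. The hard modes can be eliminated perturbatively. This produces a local action for the soft modes whose coefficients are power series in $g$ and $\alpha$.\cite{Bra95,Arn01}

The field is dimensionless in two dimensions. An operator with $2j$ gradients and any number of fields thus has an expectation value $\Ot(g^j)$. A hard subgraph with $2n$ soft legs must contain a loop, because a tree with soft legs has only soft lines. It therefore has at least $n$ vertices, and the operator it generates contributes $\Ot(g^{n+j})$ to $\tilde p$. For $n=1$ the only graph with a single vertex is the tadpole, which does not depend on momentum. Hence the corrections to $|\nabla\phi|^2$, the quartic terms with gradients, and $|\phi|^6$ all contribute $\Ot(g^3)$, and higher operators contribute no more than that.

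Through order $g^2$ we are left with
\begin{equation}
\mathcal S_{\rm cl}=\int_{\bd x}\Big[|\nabla\phi|^2+A|\phi|^2+\frac u4|\phi|^4\Big]
\label{eq:scl}
\end{equation}
and a field-independent term $p_{\rm h}$,
\begin{equation}
\tilde p=p_{\rm h}(\alpha,g)+p_{\rm cl}(A,u)+\Ot(g^3).
\label{eq:split}
\end{equation}
Here $A$, $u$, and $p_{\rm h}$ are polynomials of second degree in $(\alpha,g)$. We define the classical theory by normal ordering at unit mass, so that its tadpole is $\ln(1/A)$ and its free pressure is $A\ln A-A$. The usual classical-field theory corresponds to $A=\alpha$, $u=g$, and $p_{\rm h}=\pi^2/6$.

All error estimates below rest on this power counting. They are asymptotic estimates in the usual sense of effective field theory, and we do not claim mathematically rigorous bounds.

\section{Thermodynamics at next-to-leading order}
\label{sec:thermo}

\subsection{Classical scaling function}

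We first collect what is known about the model (\ref{eq:scl}). Changing the squared normal-ordering mass from $1$ to $u$ replaces $A$ by $A+u\lambda$, where $\lambda=\ln(1/u)$, and adds $A\lambda+u\lambda^2/2$ to the action density. Dimensional analysis then gives
\begin{equation}
p_{\rm cl}=\frac{A^2}{2u}+uF(x),\qquad x=\ln u-\frac Au,
\label{eq:pcl}
\end{equation}
with a universal function $F$. Its derivative
\begin{equation}
\Theta(x)=F'(x)=\langle|\phi|^2\rangle+A/u
\end{equation}
equals $\pi\theta(X)$, where $\theta$ is the function tabulated in Ref.~[\onlinecite{Pro02}] and $X=(x-x_c)/\pi$. By Eq.~(\ref{eq:prs}) the classical transition lies at
\begin{equation}
x_c=\ln C_\mu,\qquad \Theta_c=\ln(C/C_\mu)=3.36\pm0.03.
\label{eq:xc}
\end{equation}
The singularity at $x_c$ is an essential one, so $F$ has derivatives of all orders there.

The Hartree-Fock gap of the classical theory is $uw$, where $w+\ln w=-x$, that is, $w=W(e^{-x})$. We separate the Hartree-Fock part by writing
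\begin{equation}
F=-w-\frac{w^2}{2}+S(w),\qquad \Theta=w+D(w).
\label{eq:SD}
\end{equation}
Since $dw/dx=-w/(1+w)$ and $S(\infty)=0$, we have
\begin{equation}
S(w)=\int_w^\infty dw'\,\frac{1+w'}{w'}\,D(w').
\label{eq:Sint}
\end{equation}
Thus $\theta(X)$ determines $F$ completely.

For large $w$, the quantity $uS$ is the sum of all vacuum diagrams without tadpoles, evaluated with the gap $uw$. The classical bubble is $B=t/(uw\sinh t)$ for $q^2=2uw(\cosh t-1)$. The first two orders are $\frac{u^2}{8}\int dq^2B^2$ and $-\frac{5u^3}{24}\int dq^2B^3$, which gives
\begin{subequations}
\label{eq:largew}
\begin{align}
S&=\frac{7\zeta(3)}{8w}-\frac{5\zeta(3)}{8w^2}+\mathcal O(w^{-3}),\\
D&=\frac{\zeta(3)}{1+w}\Big[\frac{7}{8w}-\frac{5}{4w^2}+\mathcal O(w^{-3})\Big].
\end{align}
\end{subequations}
Apart from symmetry factors these are the standard coefficients of two-dimensional $\phi^4$ theory.\cite{Ser18}

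\subsection{Explicit solution of the matching conditions}
\label{sec:matching}

Because $A$, $u$, and $p_{\rm h}$ are polynomials, we may determine them for $g\ll\alpha\ll1$, where both theories are perturbative. They then apply to either sign of $\alpha$. In this subsection we keep terms up to order $g^2$ and of total degree at most two in $(\alpha,g)$, not counting logarithms.

In appendix~\ref{app:vertices} we show that the irreducible vertices of the quantum gas at zero momenta and frequencies are
\begin{align}
\Gamma^{(4)}&=g-\frac{5g^2}{2\alpha}+c_ug^2,
\label{eq:G4}\\
\Gamma^{(2)}&=\alpha+gL-\frac{g^2}{\alpha}\Big(L+\frac{I_0}{2}\Big)\nonumber\\
&\quad+\frac{g\alpha}{2}+g^2\Big(c_uL+c_m-\frac12\Big).
\label{eq:G2}
\end{align}
Here $I_0/\alpha$ is the classical sunset integral, and
\begin{align}
c_u&=1+\frac14\ln4\pi\approx1.633,
\label{eq:cu}\\
c_m&=\ln2-\frac12\sum_{M=1}^\infty\delta_M\approx0.844,
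\label{eq:cm}
\end{align}
with the elementary numbers $\delta_M$ defined in Eq.~(\ref{eq:delta}). We also use the abbreviation
\begin{equation}
b=c_u-\tfrac12\approx1.133.
\end{equation}
The corresponding classical vertices are
\begin{align}
\Gamma^{(4)}_{\rm cl}&=u-\frac{5u^2}{2A},\\
\Gamma^{(2)}_{\rm cl}&=A+u\ln\frac1A-\frac{u^2}{A}\Big(\ln\frac1A+\frac{I_0}{2}\Big).
\end{align}
The two sets agree if
\begin{subequations}
\label{eq:match}
\begin{align}
u&=g+c_ug^2,\\
A&=\Big(1+\frac g2\Big)\alpha+c_mg^2.
\end{align}
\end{subequations}
The term $-g^2/2$ in Eq.~(\ref{eq:G2}) is reproduced by expanding $u\ln(1/A)$. The term $c_ug^2L$ could not have been absorbed in a polynomial $A$. It cancels because the two-loop self-energy and the one-loop vertex give the same $c_u$.

The field-independent term follows from the three-loop pressure. Appendix~\ref{app:pressure} and Sec.~\ref{sec:virial} give
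\begin{equation}
p_{\rm h}=\frac{\pi^2}{6}-\frac{\alpha^2}{4}+c_0g^2,\qquad c_0\approx-0.93,
\label{eq:ph}
\end{equation}
where $c_0$ is defined exactly by Eq.~(\ref{eq:c0}).

\subsection{State functions}

For $\alpha=\Ot(g)$ the pressure is now
\begin{equation}
\tilde p=\frac{\pi^2}{6}-\frac{\alpha^2}{4}+c_0g^2+\frac{A^2}{2u}+uF(x)+\Ot(g^3),
\label{eq:p}
\end{equation}
with $x$, $u$, and $A$ from Eqs.~(\ref{eq:pcl}) and (\ref{eq:match}). Differentiation yields the density, the compressibility $\tilde\kappa=-\partial_\alpha\tilde n$, and the entropy per particle $\tilde s$,
\begin{subequations}
\label{eq:state}
\begin{align}
\tilde n&=\ln\frac1u+x+\Big(1+\frac g2\Big)\Theta(x)+\Ot(g^2),
\label{eq:n}\\
\tilde\kappa&=\frac{1+(1+g/2)\Theta'(x)}{g(1+bg)}+\Ot(g),\\
\tilde n\tilde s&=2\tilde p+\alpha\tilde n+\frac{g^2}{8}\big(\Theta^2+2\Theta+2F-\tilde n^2\big)+\Ot(g^3).
\end{align}
\end{subequations}
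The term proportional to $g^2$ in the entropy comes from the running of the coupling, $T\partial_Tg=g^2/4$.

At $\mu=0$ we have $x=\ln g+(c_u-c_m)g$, so that
\begin{subequations}
\label{eq:mu0}
\begin{align}
\tilde p&=\frac{\pi^2}{6}+gF+g^2\big[c_0+c_uF+(c_u-c_m)\Theta\big]+\Ot(g^3),\\
\tilde n&=\Theta+g\Big[\frac\Theta2-c_m+(c_u-c_m)\Theta'\Big]+\Ot(g^2).
\end{align}
\end{subequations}
Here the scaling functions are evaluated at $x=\ln g$, where $w=W(1/g)$. The results $\tilde n\sim W(1/g)$ and $\tilde p\sim\pi^2/6-\frac g2W^2(1/g)$ of Ref.~[\onlinecite{Kri17}] are the leading terms for large $w$. Equation~(\ref{eq:largew}) shows that this density has a correction $7\zeta(3)/(8W^2)$. The function $\Theta$ sums all such inverse logarithms, and the square brackets in Eq.~(\ref{eq:mu0}) add the complete next order in $g$.

\subsection{BKT transition}

The operators omitted from Eq.~(\ref{eq:scl}) respect the $U(1)$ symmetry and have relative size $\Ot(g^2)$. The transition of the quantum gas therefore lies at $x=x_c+\Ot(g^2)$. Equations~(\ref{eq:match}) and (\ref{eq:n}) give
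\begin{subequations}
\label{eq:bktu}
\begin{align}
\tilde n_c&=\ln\frac Cu+\frac u2\ln\frac{C}{C_\mu}+\Ot(u^2),\\
\frac{\mu_c}{T}&=u\Big(1-\frac u2\Big)\ln\frac{C_\mu}{u}+c_mu^2+\Ot(u^3).
\end{align}
\end{subequations}
With $u$ as a parameter, this is a relation between two measurable quantities that does not involve the scattering length. In terms of $g$ it reads
\begin{subequations}
\label{eq:bkt}
\begin{align}
\tilde n_c&=\ln\frac Cg+g\Big[\frac12\ln\frac{C}{C_\mu}-1-\frac{\ln4\pi}{4}\Big]+\Ot(g^2),
\label{eq:nc}\\
\frac{\mu_c}{T}&=g(1+bg)\ln\frac{C_\mu}{g}-(c_u-c_m)g^2+\Ot(g^3).
\label{eq:muc}
\end{align}
\end{subequations}
The square bracket in Eq.~(\ref{eq:nc}) is $0.05\pm0.02$. The classical formula for the critical density is thus almost unchanged at this order, provided that $g$ is defined by Eq.~(\ref{eq:g}). No such cancellation occurs in $\mu_c$.

Measured from the transition, the equation of state is
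\begin{subequations}
\label{eq:collapse}
\begin{align}
\tilde n-\tilde n_c&=x-x_c+\Big(1+\frac g2\Big)[\Theta(x)-\Theta_c],\\
x-x_c&=\frac{\mu-\mu_c}{g(1+bg)T},
\end{align}
\end{subequations}
up to $\Ot(g^2)$. The factors $1+g/2$ and $1+bg$ are the leading violation of classical-field scaling.

\subsection{Uniform equation of state}
\label{sec:uniform}

To connect these results to the quantum disordered regime, let $r$ be the unique positive solution of
\begin{equation}
r=\alpha+g\,\ell(r),
\label{eq:hf}
\end{equation}
which exists for every real $\alpha$. This is the Hartree-Fock equation behind the Lambert-function solution of Ref.~[\onlinecite{Kri17}]. Expanding around the gap $r$ removes all tadpoles and gives
\begin{equation}
\tilde p=\Li(e^{-r})+\frac g2\ell^2(r)+\frac{g^2}{4}\Phi(r)+R.
\label{eq:uniform}
\end{equation}
Here $\Phi$ is Ren's second-order function, written out in Eq.~(\ref{eq:PhiN}), and $R$ represents all diagrams with $n\geq3$ vertices.

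For small $r$ such a diagram behaves as $g^nr^{1-n}$ times a series in $r$ with logarithmic coefficients. The first two terms of this series have total degree one and two in $(r,g)$, so Eq.~(\ref{eq:p}) contains them for every $n$. We extract them in appendix~\ref{app:uniform} and find
\begin{align}
R&=g\Big[S(w)-\frac{7\zeta(3)}{8w}\Big]+g^2c_uS(w)\nonumber\\
&\quad+g^2\big[c_u(1+w)-b\,\ell(r)-c_m\big]D(w)+\Ot(g^3),
\label{eq:R}
\end{align}
where now $w=\sinh(r)/g$.

The error estimate holds in each of three overlapping regions. For $\alpha=\Ot(g)$ it follows from Eq.~(\ref{eq:p}). For $g\ll r\ll1$ the omitted terms are of order $g^nr^{3-n}\lesssim g^3$, up to logarithms. For $r\gtrsim1$ both the true $R$ and the explicit terms in Eq.~(\ref{eq:R}) are $\mathcal O(g^3)$. We use $\sinh r$ in place of $r$ so that these terms vanish with the fugacity.

Equations~(\ref{eq:hf})--(\ref{eq:R}) are our main result. For any fixed $K$ they give the pressure with an error $\Ot(g^3)$ on the whole range
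\begin{equation}
-\infty<\mu/T\leq Kg\ln(1/g).
\end{equation}
For $K>1$ and small $g$ this range extends into the superfluid phase.

\section{Comparison with known limits}
\label{sec:checks}

The coefficients in Eq.~(\ref{eq:match}) were obtained from vertex functions at $\mu<0$. They also predict terms in the pressure on both sides of $\mu=0$, which can be calculated in other ways.

\subsection{Second-order pressure for $\mu<0$}
\label{sec:virial}

Expanding Eq.~(\ref{eq:uniform}) at fixed $\alpha>0$ gives Ren's result\cite{Ren04}
\begin{equation}
\tilde p=\Li(e^{-\alpha})-\frac g2\ell^2+\frac{g^2}{2}\frac{\ell^2}{e^\alpha-1}+\frac{g^2}{4}\Phi+\mathcal O(g^3),
\end{equation}
with $\ell$ and $\Phi$ evaluated at $\alpha$. We insert the small-$\alpha$ expansion (\ref{eq:Phismall}) and keep terms of degree at most two,
\begin{align}
\tilde p&=\frac{\pi^2}{6}-\alpha L-\alpha-\frac{\alpha^2}{4}-\frac g2(L^2+\alpha L)\nonumber\\
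&\quad+\frac{g^2}{2}\Big(\frac{L^2}{\alpha}+L-\frac{L^2}{2}\Big)\nonumber\\
&\quad+g^2\Big[\frac{7\zeta(3)}{8\alpha}-\frac b2L^2-c_mL+c_0\Big].
\label{eq:pq}
\end{align}
The classical pressure to second order is
\begin{equation}
p_{\rm cl}=A\ln A-A-\frac u2\ln^2\!A+\frac{u^2}{A}\Big[\frac{\ln^2\!A}{2}+\frac{7\zeta(3)}{8}\Big].
\end{equation}
With Eq.~(\ref{eq:match}) it reproduces every non-analytic term of Eq.~(\ref{eq:pq}). The terms $g\alpha L$, $g^2L^2$, and $g^2L$ test the three corrections in Eq.~(\ref{eq:match}) one by one. The difference $\tilde p-p_{\rm cl}$ is the polynomial (\ref{eq:ph}).

\subsection{Bogoliubov pressure for $\mu>0$}

Deep in the superfluid phase the classical theory can be expanded around its minimum. The amplitude mode has squared mass $2|A|$, and to one loop $p_{\rm cl}=A^2/u+|A|\ln(2|A|)-|A|$. At fixed small $\mu$, Eqs.~(\ref{eq:match}) and (\ref{eq:ph}) then predict
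\begin{equation}
\tilde p=\frac{\mu^2}{g}+\frac{\pi^2}{6}+\mu\ln(2\mu)-\mu+\Big(\frac34-c_u\Big)\mu^2
\label{eq:pred}
\end{equation}
through orders $g^0$ and $\mu^2$.

The quantum Bogoliubov pressure is the sum of the ground-state term [Eq.~(26) of Ref.~[\onlinecite{Ran12}]] and the pressure of free quasi-particles,
\begin{equation}
\tilde p_{\rm B}=\frac{\mu^2}{4}\Big[\ln\frac{E_a}{\mu}-\frac12\Big]+\int_0^\infty\! dE\,\frac{\sqrt{E^2+\mu^2}-\mu}{e^E-1}.
\end{equation}
The integral has the Mellin representation
\begin{equation}
-\int\frac{ds}{2\pi i}\,\frac{\mu^{2-s}}{4\sqrt\pi}\,\Gamma(s)\zeta(s)\,\Gamma\Big(\frac{1-s}{2}\Big)\Gamma\Big(\frac s2-1\Big)
\end{equation}
with $2<\text{Re}\,s<3$. The poles at $s=2,1,0$ give
\begin{equation}
\frac{\pi^2}{6}+\mu\ln(2\mu)-\mu-\frac{\mu^2}{4}\Big[\ln\frac{4\pi}{\mu}-\gamma+\frac12\Big].
\end{equation}
We insert $\ln E_a=4/g-\gamma$. The terms $\mu^2\ln\mu$ cancel, and the coefficient of $g^0\mu^2$ is $-(1+\ln4\pi)/4$. This equals $3/4-c_u$, as Eq.~(\ref{eq:pred}) requires.

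\subsection{Size of the corrections and validity range}

The experiments of Refs.~[\onlinecite{Hun11}] and [\onlinecite{Yef11}] cover couplings from about $0.016$ to $0.083$.\cite{Kri17} For $g=0.016$, $0.035$, and $0.083$, Eq.~(\ref{eq:muc}) raises $\mu_c$ above its classical value by $1.6\%$, $3.4\%$, and $7.7\%$. The uncertainty due to $C_\mu$ is below $1\%$ in all three cases. A comparison with data at this level must use the definition (\ref{eq:g}) and control the population of excited transverse states. We have not carried out such a comparison.

The expansion requires $c_ug\ll1$. For the spin-$1/2$ $XY$ model with exchange $J$, the lattice scattering length\cite{Ran12} gives $E_a=32J$, so no cutoff needs to be fitted. However, $g$ is still $0.46$ at $T=0.01J$. We therefore make no quantitative claim for the $XY$ simulations of Ref.~[\onlinecite{Kri17}] or for the strong-coupling regime of Ref.~[\onlinecite{Rab26}].

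\section{Static quasi-particle properties}
\label{sec:single}

The gradient term in Eq.~(\ref{eq:scl}) has no correction of order $g$. Static long-distance properties are therefore those of the classical model with the parameters (\ref{eq:match}), up to relative errors $\Ot(g^2)$. For example, the superfluid density is $\lambda_{\rm th}^2n_s=4f(X)$, with the function $f$ of Ref.~[\onlinecite{Pro02}] and with $X=(x-x_c)/\pi$ taken from Eq.~(\ref{eq:collapse}).

\subsection{Correlation length}

For large $w=W(e^{-x})$ the inverse static propagator is $k^2+uw+\Sigma(k)$. The classical propagator in real space is $2K_0(\sqrt{uw}\,|\bd x|)$, so the leading self-energy is
\begin{equation}
\Sigma(k)=-\frac{2u}{w}\int_0^\infty\! dy\,y\,J_0\Big(\frac{ky}{\sqrt{uw}}\Big)K_0^3(y).
\label{eq:sunset}
\end{equation}
At $k^2=-uw$ the integral equals $\pi^2/16$.\cite{Bai08} The correlation length is thus given by
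\begin{equation}
\frac{1}{2mT\xi^2}=uw\Big[1-\frac{\pi^2}{8w^2}+\mathcal O(w^{-3})\Big].
\end{equation}
The quantum corrections enter through $u$ and $w$.

\subsection{Effective mass}

The mass renormalization factor is defined by $Y^{-1}-1=\partial\Sigma/\partial k^2$ at $k=0$. Equation~(\ref{eq:sunset}) and the moment\cite{Bai08} $\int_0^\infty dy\,y^3K_0^3(y)\approx0.1146$ give
\begin{equation}
Y^{-1}-1\approx\frac{0.0573}{w^2}+\mathcal O(w^{-3}).
\end{equation}
At $\mu=0$ this vanishes only as $1/W^2(1/g)$. For $g\to0$ it is much larger than the value $g/[32W(1/g)]$ found in Ref.~[\onlinecite{Kri17}]. That calculation drops the Bose functions in the particle-particle bubble, which are needed to obtain Eq.~(\ref{eq:sunset}).

\section{SUMMARY AND CONCLUSIONS}

We have shown that the first quantum correction to the classical-field description of the two-dimensional Bose gas consists of a change of two couplings and an analytic term in the pressure, and we have calculated all three. The resulting pressure has an error $\Ot(g^3)$ from the Boltzmann regime to the superfluid side of the BKT transition. The Lambert-function solution,\cite{Kri17} the second-order expansion at fixed fugacity,\cite{Ren04} and the classical equation of state\cite{Pro02} are limiting cases. At fixed $\mu/T<0$ our accuracy is the same as Ren's. In the quantum critical and fluctuation regions it exceeds that of classical-field theory by one power of $g$.

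Equations~(\ref{eq:bkt}) and (\ref{eq:collapse}) give the leading shift of the transition and the leading violation of classical scaling without adjustable parameters. They can serve as weak-coupling tests of FRG truncations\cite{Rab26} and of quantum Monte Carlo simulations. The next order would require new non-perturbative input, such as the classical expectation value of $|\phi|^6$.

\appendix

\section{STATIC VERTEX FUNCTIONS}
\label{app:vertices}

All spatial integrals in this appendix follow from Eq.~(\ref{eq:G}) and $\int_{\bd x}e^{-c\bd x^2/4}=1/c$.

\subsection{Four-point vertex}

At one loop $\Gamma^{(4)}=g_0-\frac{g^2}{2}(B_{\rm pp}+4B_{\rm ph})$. The particle-hole bubble is
\begin{align}
B_{\rm ph}&=\int_0^1\!d\tau\!\int_{\bd x}G(\bd x,\tau)G(\bd x,-\tau)\nonumber\\
&=\frac{1}{e^\alpha-1}=\frac1\alpha-\frac12+\mathcal O(\alpha).
\end{align}
The particle-particle bubble contains $G^2(\bd x,\tau)$ instead,
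\begin{align}
B_{\rm pp}&=\int_{\tau_0}^1 d\tau\sum_{i,j\geq0}\frac{e^{-\alpha(2\tau+i+j)}}{2\tau+i+j}\nonumber\\
&=\int_{2\tau_0}^\infty\frac{dt}{t}\Big(\lfloor t\rfloor+\frac12\Big)e^{-\alpha t},
\end{align}
up to terms that vanish with $\tau_0$. Stirling's formula gives
\begin{equation}
\int_\epsilon^\infty\frac{dt}{t}\Big(\lfloor t\rfloor+\frac12-t\Big)=-\frac12\ln(2\pi\epsilon)+\mathcal O(\epsilon).
\end{equation}
Hence $B_{\rm pp}=1/\alpha-\frac12\ln(4\pi\tau_0)+\mathcal O(\alpha)$. The term $\ln\tau_0$ cancels against $g_0$, and we obtain Eqs.~(\ref{eq:G4}) and (\ref{eq:cu}).

\subsection{Self-energy}

The tadpole, the double tadpole, and the sunset diagram give
\begin{equation}
\Gamma^{(2)}=\alpha+g\ell-\frac{g^2\ell}{e^\alpha-1}-\frac{g^2}{2}I,
\label{eq:G2full}
\end{equation}
where $I=\int_0^1d\tau\int_{\bd x}G^2(\bd x,\tau)G(\bd x,-\tau)$ with $\ln\tau_0$ dropped. Let $s_1$ and $s_2$ be the lengths of the two forward lines in Eq.~(\ref{eq:G}), and $s$ that of the backward line. The spatial integral is $1/(s_1s_2+s_1s+s_2s)$, and $M=s_1+s$ and $j=s_2+s$ are positive integers. Therefore
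\begin{equation}
I=\sum_{M,j\geq1}\int_0^{\min(M,j)}\!ds\,\frac{e^{-\alpha(M+j-s)}}{Mj-s^2}.
\end{equation}
Only the terms $j=M$ diverge, and their upper limit is $M-\tau_0$.

We use the symmetry to order $j\leq M$ and write $I=I_1+I_2$, where $I_1$ has the exponential replaced by $e^{-\alpha M}$. Substituting $s=jt$ we find
\begin{align}
I_1&=\sum_{M\geq1}e^{-\alpha M}\sigma_M,\\
\sigma_M&=\frac{\ln2M}{2M}+\frac1M\sum_{j=1}^{M-1}h\Big(\frac jM\Big),
\label{eq:sigma}\\
h(y)&=\int_0^1\frac{2\,dt}{1-yt^2}=\frac{1}{\sqrt y}\ln\frac{1+\sqrt y}{1-\sqrt y}.
\end{align}

The large-$M$ behavior follows from the Euler-Maclaurin formula with logarithmic end points.\cite{Nav62} If the summand has the expansion $\sum_nv^n(\beta_n-\beta_n'\ln v)$ at distance $v$ from an end point, that end point adds
\begin{equation}
\sum_{n\geq0}\frac{(\beta_n+\beta'_n\ln M)\zeta(-n)+\beta'_n\zeta'(-n)}{M^{n+1}}
\label{eq:navot}
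\end{equation}
to the integral. In our case $\int_0^1h\,dy=4\ln2$, and
\begin{align}
h(y)&=2+\tfrac23y+\ldots,\\
h(1-v)&=\big(1+\tfrac v2+\tfrac{3v^2}{8}\big)\ln\tfrac4v-\tfrac v2-\tfrac{7v^2}{16}+\ldots
\end{align}
The $n=0$ terms add up to $-(2+\ln8\pi M)/(2M)$. The term $\ln M$ cancels in Eq.~(\ref{eq:sigma}), so that
\begin{equation}
\delta_M\equiv\sigma_M-4\ln2+\frac{2+\ln4\pi}{2M}
\label{eq:delta}
\end{equation}
is $\mathcal O(M^{-2}\ln M)$. Since $2+\ln4\pi=4b$, summation gives
\begin{equation}
I_1=\frac{4\ln2}{\alpha}-2bL-2c_m+\Ot(\alpha),
\end{equation}
with $c_m$ as in Eq.~(\ref{eq:cm}).

The remaining part is
\begin{align}
I_2&=\sum_{M\geq1}\frac1M\sideset{}{''}\sum_{j=0}^{M}\chi\Big(\frac jM,\alpha M\Big),\\
\chi(y,v)&=2e^{-v}\int_0^1dt\,\frac{e^{-vy(1-t)}-1}{1-yt^2}.
\end{align}
The double prime gives half weight to the end points, and we have used $\chi(0,v)=0$. The inner sum is a trapezoidal rule for a function whose strongest singularity is $(1-y)\ln(1-y)$. Moreover, $\chi$ is proportional to $v$ for small $v$ and decays exponentially for large $v$. Replacing the inner sum by an integral therefore changes $I_2$ by $\mathcal O(\alpha L^2)$. Because $\chi(y,0)=0$, the outer sum is a trapezoidal rule as well. Thus $I_2=\text{const}/\alpha+\Ot(\alpha)$, with no term of order $\alpha^0$.

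The terms proportional to $1/\alpha$ arise from replacing all sums by integrals, which turns Eq.~(\ref{eq:G}) into the classical propagator. They add up to the classical sunset integral, so that
\begin{equation}
I=\frac{I_0}{\alpha}-2bL-2c_m+\Ot(\alpha).
\end{equation}
We insert this and $\ell/(e^\alpha-1)=L/\alpha+(1-L)/2+\Ot(\alpha)$ into Eq.~(\ref{eq:G2full}) and arrive at Eq.~(\ref{eq:G2}).

\subsection{Value of $c_m$}

Equation~(\ref{eq:delta}) gives $\delta_1=-0.16050$, $\delta_2=-0.04681$, and $\delta_3=-0.02256$. The terms $n=1,2$ of Eq.~(\ref{eq:navot}) yield
\begin{align}
\delta_M&=-\frac{1}{M^2}\Big[\frac{\ln4M}{24}+\frac1{72}-\frac{\zeta'(-1)}{2}\Big]\nonumber\\
&\quad+\frac{3\zeta'(-2)}{8M^3}+\Ot(M^{-4}).
\end{align}
This reproduces $\delta_3$ to $10^{-4}$, and its sum over $M\geq4$ is $-0.0710$. Hence $\sum_M\delta_M\approx-0.301$ and $c_m\approx0.844$.

\section{GRAND CANONICAL POTENTIAL}
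\label{app:pressure}

\subsection{Second-order term}

We briefly rederive Ren's series\cite{Ren04} to fix its form for the coupling (\ref{eq:g}). Let $\int_{\bd k}=\int d^2k/\pi$ and $n_i=1/(e^{k_i^2+\alpha}-1)$. Second-order perturbation theory gives
\begin{align}
\Phi(\alpha)&=\int_{\bd k_1}\!\int_{\bd k_2}n_1n_2\Big[-\frac12\ln\frac{e^\gamma(\bd k_1-\bd k_2)^2}{2}\nonumber\\
&\qquad+\mathcal P\!\int_{\bd k_3}\frac{n_3}{(\bd k_3-\bd k_1)\cdot(\bd k_3-\bd k_2)}\Big].
\end{align}
The first term comes from the energy dependence of Eq.~(\ref{eq:tmatrix}), and the second from the Bose enhancement of intermediate states.

We expand $n_1$, $n_2$, and $n_3$ in Gaussians with winding numbers $i,j,l\geq1$. Under the normalized Gaussian weights, the logarithm has the average $\ln[(i+j)/(2ij)]$. The scalar product has a two-sided exponential distribution with scales
\begin{equation}
\lambda_\pm=\frac12\bigg[\sqrt{\Big(\frac1i+\frac1l\Big)\Big(\frac1j+\frac1l\Big)}\pm\frac1l\bigg]
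\end{equation}
on the positive and negative axes. The principal value of its inverse is $\ln(\lambda_+/\lambda_-)/(\lambda_++\lambda_-)$. It follows that $\Phi(\alpha)=\sum_{N\geq1}\Phi_Ne^{-\alpha N}$, with
\begin{subequations}
\label{eq:PhiN}
\begin{align}
\Phi_N&=\sum_{i+j=N}\frac{1}{2ij}\ln\frac{2ij}{N}+\sum_{i+j+l=N}f_{ijl},\\
f_{ijl}&=\int_0^1\frac{2\,dt}{Nl+(1-t^2)ij}.
\end{align}
\end{subequations}

\subsection{Expansion for small $\alpha$}

We need $\Phi_N$ through order $1/N$. The first sum in Eq.~(\ref{eq:PhiN}) equals
\begin{equation}
\frac1N\sum_{i<N}\frac{\ln[2i(1-i/N)]}{i}=\frac1N\Big[\sum_{i<N}\frac{\ln2i}{i}-\frac{\pi^2}{6}\Big]+\Ot(N^{-2}).
\label{eq:twobody}
\end{equation}
In the second sum we subtract the singular parts,
\begin{equation}
f_{ijl}=\frac{h\big(\frac{i}{i+l}\big)}{N(i+l)}+\frac{h\big(\frac{j}{j+l}\big)}{N(j+l)}+\frac{1}{N^2}\,\eta\Big(\frac iN,\frac jN\Big).
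\label{eq:subtract}
\end{equation}
The function $\eta$ defined by this equation is continuous on the triangle of summation, apart from logarithmic singularities at two corners. On the edge $i=0$ it equals $-h(j/N)$, whose integral is $-4\ln2$. The edge $j=0$ gives the same. On the edge $l=0$, with $y=i/N$,
\begin{equation}
\eta=\frac{\ln(1-y)}{y}+\frac{\ln y}{1-y},
\end{equation}
whose integral is $-\pi^2/3$. By the trapezoidal rule, the sum of $\eta/N^2$ over interior points is the area integral minus $1/(2N)$ times the three edge integrals. It therefore equals
\begin{equation}
\text{const}+\frac{4\ln2+\pi^2/6}{N}+\Ot(N^{-2}).
\end{equation}

The first two terms of Eq.~(\ref{eq:subtract}) combine with Eq.~(\ref{eq:twobody}) to give the numbers $\sigma_M$ of Eq.~(\ref{eq:sigma}). Up to $\Ot(N^{-2})$ we obtain
\begin{align}
\Phi_N&=\text{const}+\frac{4\ln2}{N}+\frac2N\sum_{M<N}\sigma_M.
\end{align}
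The limit $N\to\infty$ is fixed by the classical term $7\zeta(3)/(8w)$ in Eq.~(\ref{eq:largew}). With Eq.~(\ref{eq:delta}) and the harmonic numbers $H_N$, this gives
\begin{equation}
\Phi_N=\frac{7\zeta(3)}{2}-\frac{4(bH_{N-1}+c_m)}{N}+\epsilon_N,
\label{eq:eps}
\end{equation}
where $\epsilon_N=\Ot(N^{-2})$. Using $\sum_Ne^{-\alpha N}H_{N-1}/N=\ell^2/2$, we arrive at
\begin{align}
\frac{\Phi(\alpha)}{4}&=\frac{7\zeta(3)}{8\alpha}-\frac b2L^2-c_mL+c_0+\Ot(\alpha),
\label{eq:Phismall}\\
c_0&=-\frac{7\zeta(3)}{16}+\frac14\sum_{N=1}^\infty\epsilon_N.
\label{eq:c0}
\end{align}

For $N=1,\ldots,5$, Eq.~(\ref{eq:PhiN}) gives $\Phi_N=0$, $0$, $\ln2$, $1.2132$, and $1.5952$. The corresponding values of $-\epsilon_N$ are $0.8329$, $0.2546$, $0.1238$, $0.0737$, and $0.0492$. The last three follow $(0.22\ln N+0.87)/N^2$ to better than $1\%$. Extrapolating the tail with this form gives $\sum_N\epsilon_N\approx-1.60$ and $c_0\approx-0.93$. Only the quoted decimal value of $c_0$ relies on this extrapolation. The constant does not enter the density or the transition point.

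\subsection{Resummed remainder}
\label{app:uniform}

We rewrite Eq.~(\ref{eq:p}) in terms of the gap $r$, dropping terms $\Ot(g^3)$. Let $r_*=uW(e^{-x})$ be the classical Hartree-Fock gap, which solves $r_*=A-u\ln r_*$. Equations~(\ref{eq:pcl}) and (\ref{eq:SD}) are equivalent to
\begin{align}
p_{\rm cl}&=Q(r_*)+uS(r_*/u),\\
Q(y)&=-y+A\ln y-\frac u2\ln^2y,
\end{align}
and $Q$ is stationary at $r_*$.

With $L_r=\ln(1/r)$, Eq.~(\ref{eq:hf}) becomes $\alpha=r-gL_r-gr/2$. Equation~(\ref{eq:match}) then gives
\begin{equation}
A+uL_r-r=g^2(bL_r+c_m).
\end{equation}
To first order this implies
\begin{equation}
\ln\frac{r_*}{r}=\frac{g(bL_r+c_m)}{1+w},\qquad w=\frac rg.
\end{equation}
By stationarity we may replace $Q(r_*)$ by $Q(r)$, and we find
\begin{align}
p_{\rm h}+Q(r)&=\frac{\pi^2}{6}-rL_r-r-\frac{r^2}{4}+\frac g2(L_r^2+rL_r)\nonumber\\
&\quad-g^2\Big(\frac b2L_r^2+c_mL_r-c_0\Big).
\end{align}
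By Eq.~(\ref{eq:Phismall}), this is the expansion of the first three terms of Eq.~(\ref{eq:uniform}) minus $7\zeta(3)g/(8w)$. Since $wS'=-(1+w)D$, the remaining part of the pressure is
\begin{align}
uS(r_*/u)&=(g+c_ug^2)S(w)\nonumber\\
&\quad+g^2\big[c_u(1+w)-bL_r-c_m\big]D(w).
\end{align}
Finally, the replacements $L_r\to\ell(r)$ and $w\to\sinh(r)/g$ change $R$ only by $\Ot(g^3)$. This establishes Eq.~(\ref{eq:R}).

\end{document}
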